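\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Condition}{Outside Option Condition}
\newcommand{\umin}{\underline{u}}
\newcommand{\BR}{\mathrm{BR}}
\numberwithin{equation}{section}

\title{A Reputation for Honesty When Promises Are Remembered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Fudenberg, Gao, and Pei show that a patient player secures their Stackelberg payoff through a reputation for honesty if each action is sometimes the only feasible one and the public record says nothing about the content of kept promises. We determine how much the record can say. Suppose that each action is forced with probability of order $\rho$ and that broken promises are reported. In generic games the full Stackelberg guarantee survives when the likelihood ratios between kept promises differ from one by a small multiple of $\sqrt{\rho}$. This order is optimal: with much more informative records, including perfect monitoring, the payoff can fall almost to the minmax value. In the product choice game we find the worst equilibrium payoff exactly.

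\bigskip

Someone who reads a contractor's reviews learns whether the contractor has kept their word. She usually also learns something about what was promised: a renovation or a patch, delivery in a week or in a month. This paper asks whether a reputation for honesty retains its value when the record contains such details.

We work in the model of Fudenberg, Gao, and Pei (2020), henceforth FGP. A patient player tells each of a series of myopic opponents what they are about to do. An \emph{honest} type chooses what to promise but must then deliver, and an \emph{opportunistic} type need not. Each action is the only feasible one with probability at least $\rho>0$. FGP's Theorem 1 says that both types then get approximately their Stackelberg payoff in all equilibria. It assumes that all kept promises generate exactly the same distribution of records, so that the honest type can change their announcements without affecting their reputation. FGP relax this by letting each opponent see the details of a bounded number of periods. They leave open whether low payoffs can arise when all past announcements and actions are public.

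Theorem \ref{T1} replaces their assumption with an inequality and reaches the same conclusion. The record may carry information about every past promise, as long as this information is small relative to the evidence of honesty produced in a period of distrust. In generic games the limit payoff bound is then unchanged, although the opponents can eventually learn how often each promise is made. If broken promises are always reported, the permitted amount of information is of order $\sqrt\rho$.

The reason is that the honest type is strategic. They give up the Stackelberg announcement only if it lowers their continuation payoff enough. At the histories that are worst for them, a weak signal can supply this incentive only at a cost so high that their payoff would exceed the Stackelberg payoff anyway.

Theorem \ref{T2} shows that the order $\sqrt\rho$ cannot be improved, and answers FGP's question. When the record is much more informative than this, there are equilibria in which both types receive almost their minmax payoff. In these equilibria the opportunistic type makes ambitious promises a little more often than the honest type does, and keeps them. A player who often promises much and delivers therefore \emph{loses} their reputation for honesty. Theorem \ref{T3} gives the exact limit of the worst equilibrium payoff in the product choice game, for every record that documents broken promises.

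\paragraph{Related Literature:} The closest work is FGP, whose results we cite by their numbers in the 2020 version. The published version (Fudenberg, Gao, and Pei 2022) lets the patient player announce after seeing only a signal of what will be feasible. Its opponents also observe only whether past promises were kept.

The bounds of Fudenberg and Levine (1989, 1992) and Gossner (2011) come from imitating a type whose strategy is fixed. So do the bounds for senders in Mathevet, Pearce, and Stacchetti (2022) and Luo and Wolitzky (2024). Here imitation is of little use, since the honest type may behave badly in equilibrium. Our lower bound combines Gossner's use of relative entropy with the static program of Fudenberg and Levine (1994). That weak signals make incentives expensive is familiar from Abreu, Milgrom, and Pearce (1991) and Sugaya and Wolitzky (2023).

Our equilibria use self-generation (Abreu, Pearce, and Stacchetti 1990) and the smooth-boundary argument of Fudenberg, Levine, and Maskin (1994), with the reputation as one coordinate. Pei (2020) uses gradual losses and recoveries of reputation to construct high-payoff equilibria when all types are strategic. In Morris (2001) and Ely and V\"alim\"aki (2003), a good type avoids a useful action because a bad type favors it. A similar force appears here, although our two types have the same preferences.

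\section{Example: Product Choice with Detailed Records}\label{sec:ex}

A firm chooses high or low quality, and each consumer decides whether to trust it. Payoffs are those of the low-cost state in FGP's example:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $T$ & $N$\\ \hline
$H$ & $1,2$ & $-1,0$\\ \hline
$L$ & $2,-2$ & $0,0$\\ \hline
\end{tabular}
\end{center}
In each period only $H$ is feasible with probability $\rho\in(0,1/2)$, only $L$ is feasible with probability $\rho$, and both are feasible otherwise. The firm's Stackelberg payoff is $1-\rho$ and its minmax payoff is $-\rho$. A broken promise is reported in full. A kept promise leaves a label, $H$ or $L$, which matches the promise with probability $(1+\varepsilon)/2$. Let $W$ be the limit, as the firm becomes patient, of its worst equilibrium payoff when the honest type has a small positive probability.

\paragraph{Coarse Records:} When $\varepsilon=0$, FGP's theorem applies and $W=1-\rho$.

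\paragraph{Complete Records:} When $\varepsilon=1$, consumers see all past announcements and actions. Corollary \ref{C1} gives $W$ in closed form, and $W\approx1.23\rho$ for small $\rho$. At $\rho=0.01$, publishing the content of kept promises lowers the firm's guarantee from $0.99$ to about $0.012$.

The bad equilibrium moves between two kinds of periods. In the first, consumers believe every announcement. The honest firm offers $H$ only when it must and the opportunistic firm offers it somewhat more often, so offering $H$ earns $1$ and costs reputation. Once enough reputation has been lost, play enters the second kind of period. Here half of the promises of $H$ are false and consumers ignore them, so delivering $H$ earns $-1$ and restores reputation. A firm that always offers $H$ goes back and forth and earns roughly zero.

\paragraph{Noisy Records:} When $\rho$ and $\varepsilon$ are small, $W$ is governed by $\varepsilon^2/\rho$. Corollary \ref{C2} shows that $W$ equals $1-\rho$ exactly when this ratio is below $1/6$. Above $1/6$ the guarantee is lower, and it tends to zero as the ratio grows.

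\section{Baseline Model}

The model is that of FGP. Player 1 has discount factor $\delta\in(0,1)$ and meets a new player 2 in each period. The sets $\Theta$, $A$, $B$, and $Y$ are finite. In each period player 1 privately observes an i.i.d.\ state $(\theta,\omega)$, where $\theta\in\Theta$ and $\omega\subseteq A$ is the nonempty set of feasible actions, and announces some $m\in A$. The players then simultaneously choose $a\in\omega$ and $b\in B$ and receive $u_1(\theta,a,b)$ and $u_2(a,b)$. Finally a signal $y\in Y$ is drawn from a distribution $F_{ma}$. Player 2 sees the current announcement and all past signals. We call $F$ the \emph{record}, write $F_m$ for $F_{mm}$, and call $(m,a)$ a \emph{lie} if $m\ne a$.

With probability $\pi_0\in(0,1)$ player 1 is honest and must choose $m=a\in\omega$. Otherwise player 1 is opportunistic and may choose any $m\in A$ and $a\in\omega$. Both types maximize the discounted average of $u_1$. The posterior probability of the honest type is player 1's \emph{reputation}. Let $\underline V(\delta,\pi_0)$ be the infimum of the honest type's Nash equilibrium payoffs. It also bounds the payoff of the opportunistic type, who can imitate the honest one.

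Every $\theta$ has positive probability. Let $\BR(a)$ be the set of player 2's best replies to $a$, and write $b(a)$ for the best reply when it is unique. The Stackelberg payoff is
\[
u^*=\mathbb E\,u^*(\theta,\omega),\qquad u^*(\theta,\omega)=\max_{a\in\omega}\min_{b\in\BR(a)}u_1(\theta,a,b).
\]
Put $\rho=\min_a\Pr(\omega=\{a\})$, $\bar\rho=\Pr(\omega\neq A)$, and $\Delta=\max u_1-\min u_1>0$.

We need some notation for behavior within a period. An \emph{honest rule} $\sigma$ picks a possibly random feasible action in each state and announces it. Its action distribution is denoted by $q$, and $Q$ is the set of all such distributions. Let $M$ be the set of distributions $\mu$ over pairs $(m,a)$ whose action marginal is in $Q$. We view $Q$ as the part of $M$ with no lies, and set $F_\mu=\sum\mu(m,a)F_{ma}$.

A map $\beta$ from announcements to mixed actions \emph{responds} to $\mu$ if each $\beta(m)$ maximizes $\sum_a\mu(m,a)u_2(a,\cdot)$. It is \emph{trusting} if each $\beta(m)$ is supported on $\BR(m)$. We say that $\mu$ \emph{allows distrust} if some $\beta$ that is not trusting responds to it. Player 1's expected stage payoff from $\sigma$ against $\beta$ is $U(\sigma,\beta)$. Relative entropy is $d(\cdot\|\cdot)$, and $\|\cdot\|$ is the $\ell_1$ norm.

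\section{Results}

Two numbers summarize the record. The first, $\kappa\ge0$, bounds what it reveals about the content of a kept promise:
\begin{equation}\label{kappa}
F_m(y)\le(1+\kappa)F_{m'}(y)\quad\text{for all }m,m',y.
\end{equation}
The second, $D>0$, bounds from below the evidence that the honest type produces when distrusted:
\begin{equation}\label{D}
d(F_q\|F_\mu)\ge D\quad\text{for all $q\in Q$ and all $\mu\in M$ that allow distrust.}
\end{equation}
When player 2's best replies to pure actions are unique, let $\Gamma$ be the smallest positive value of $u^*(\theta,\omega)-u_1(\theta,a,b(a))$ with $a\in\omega$, or $\infty$ if there is none.

\begin{Theorem}\label{T1}
Suppose that \eqref{kappa} and \eqref{D} hold, and let $\tau=\kappa\Delta(1+\sqrt{2/D})$. For all $\delta$ and $\pi_0$,
\[
\underline V(\delta,\pi_0)\ \ge\ u^*-\tau-\frac{1-\delta}{\delta}\,\frac{\Delta}{D}\,\log\frac1{\pi_0}.
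\]
If player 2's best replies to pure actions are unique and $\tau<\Gamma$, the inequality holds without the term $\tau$. In that case $\liminf_{\delta\to1}\underline V(\delta,\pi_0)\ge u^*$.
\end{Theorem}

The next lemma supplies values of $D$. Both results are proved in Appendix \ref{A}.

\begin{Lemma}\label{L1}
Let $\rho>0$. There is $c_2>0$, depending only on $u_2$, with the following properties.
\begin{enumerate}
\item If no signal can follow both a kept promise and a lie, then \eqref{D} holds with $D=c_2\rho$.
\item If the convex hulls of $\{F_m\}$ and $\{F_{ma}\}_{m\neq a}$ are at distance $\gamma$, and \eqref{kappa} holds with $\kappa<c_2\gamma\rho$, then \eqref{D} holds with $D=(c_2\gamma\rho-\kappa)^2/2$.
\end{enumerate}
\end{Lemma}

FGP assume $\rho>0$, $\gamma>0$, and $\kappa=0$. Then $\tau=0$ and we recover their theorem, since $u^*$ is within $\Delta\bar\rho$ of the Stackelberg payoff with all actions feasible. With unique best replies, the same conclusion now holds for $\kappa\le c\gamma\rho$, and for $\kappa\le c\sqrt\rho$ if lies are always exposed. Here $c>0$ depends only on the payoff functions.

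Theorem \ref{T1} follows from a bound that needs no assumption on the record or on feasibility. It puts a price $k\ge0$ on the logarithm of the reputation. A \emph{$k$-plan} consists of an honest rule $\sigma$, a distribution $\mu\in M$, a map $\beta$ that responds to $\mu$, and a function $w:Y\to\mathbb R$, such that
\begin{align}
&\text{in every state, $\sigma$ uses only maximizers of } u_1(\theta,m,\beta(m))+F_m\cdot w \text{ over } m\in\omega,\label{IC}\\
&F_\mu(y)>0\ \text{ and }\ w(y)\ge k\log\frac{F_q(y)}{F_\mu(y)}\quad\text{whenever }F_q(y)>0.\label{R}
\end{align}
One should think of $\mu$ as player 2's forecast and of $w$ as a rescaled continuation payoff. Constraint \eqref{R} says that a gain in reputation must be rewarded and that a punishment requires a loss of reputation. The \emph{value} of the plan is $U(\sigma,\beta)+F_q\cdot w$. Let $W(k)$ be the infimum of the values of $k$-plans, and let
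\[
W=\sup_{k\ge0}W(k).
\]

\begin{Proposition}\label{P1}
For all $k\ge0$, $\delta$, and $\pi_0$, we have $\underline V(\delta,\pi_0)\ge W(k)-k\frac{1-\delta}{\delta}\log\frac1{\pi_0}$. Hence $\liminf_{\delta\to1}\underline V(\delta,\pi_0)\ge W$.
\end{Proposition}

We turn to the converse. A record \emph{documents lies} if each lie $(m,a)$ produces the signal $(m,a)$, while kept promises produce signals in a separate set $Z$, with arbitrary distributions $F_m$. Perfect monitoring is the case in which $Z=A$ and the signal after a kept promise is $m$. We consider the following class of games, which contains FGP's product choice game with stochastic cost.

\begin{Condition}
Player 2's best replies to pure actions are unique. There is an action $a_0$ such that, with $b_0=b(a_0)$:
(i) $a_0$ is player 1's unique best reply to $b_0$ for every $\theta$;
(ii) $u_1(\theta,a,b)>u_1(\theta,a,b_0)$ for all $\theta$, $a$, and $b\ne b_0$;
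(iii) $u_1(\theta,a,b(a))>u_1(\theta,a_0,b_0)$ for some $\theta$ and $a$.
\end{Condition}

Player 1's minmax payoff in such a game is $\umin=\mathbb E\max_{a\in\omega}u_1(\theta,a,b_0)$. Let $\chi$ be the distance from $F_{a_0}$ to the convex hull of $\{F_a\}_{a\ne a_0}$.

\begin{Theorem}\label{T2}
Under the Outside Option Condition there are $c,C>0$, depending only on the payoff functions and the distribution of $\theta$, for which the following holds. Suppose that $\rho>0$, the record documents lies, and $\sqrt{\bar\rho}\le c\chi$. Then for all small enough $\pi_0$ and all $\delta$ close enough to $1$, there is a Nash equilibrium in which both types receive at most
\[
\umin+C\sqrt{\bar\rho}/\chi .
\]
Under perfect monitoring the bound improves to $\umin+C\bar\rho$.
\end{Theorem}

The proof is in Appendices \ref{B} and \ref{C}. The last statement supplies the low-payoff equilibria whose existence FGP leave open in the footnote that precedes their Theorem 2. It also shows that the bound on the number of detailed observations in their Corollary 1 cannot simply be dropped.

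To compare the two theorems, suppose that lies are documented and $\bar\rho$ is at most a fixed multiple of $\rho$. Let a kept promise be labeled correctly with probability $\varepsilon$ and uniformly at random otherwise, so that $\kappa=|A|\varepsilon/(1-\varepsilon)$ and $\chi=2\varepsilon$. The Stackelberg payoff is guaranteed when $\varepsilon/\sqrt\rho$ is below a constant, and the guarantee approaches the minmax payoff as $\varepsilon/\sqrt\rho$ grows.

In the product choice game the bound in Proposition \ref{P1} is exact.

\begin{Theorem}\label{T3}
In the game of Section \ref{sec:ex}, fix any $\rho\in(0,1/2)$ and any record that documents lies. There is $\bar\pi>0$ such that $\lim_{\delta\to1}\underline V(\delta,\pi_0)=W$ for every $\pi_0\le\bar\pi$.
\end{Theorem}

\begin{Corollary}\label{C1}
In that game, with perfect monitoring and $\rho\le1/4$,
\[
W=\frac{\log R}{\log\big(1+(R-1)/\rho\big)},\qquad\text{where } R=\frac{\rho+\sqrt{\rho^2+4}}{2}.
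\]
In particular $W/\rho\to1/(2\log\frac32)$ as $\rho\to0$.
\end{Corollary}

\begin{Corollary}\label{C2}
With the noisy labels of Section \ref{sec:ex}, let $\rho,\varepsilon\to0$ so that $\varepsilon^2/\rho\to x\in(0,\infty)$. Then
\[
W\ \longrightarrow\ \begin{cases}1& \text{if } x\le1/6,\\[2pt] \frac1{4x}-\frac12&\text{if }1/6\le x\le1/4,\\[2pt] \frac1{4\sqrt x}&\text{if }x\ge1/4.\end{cases}
\]
If $x<1/6$, then $W=u^*$ from some point of the sequence on.
\end{Corollary}

Theorem \ref{T3} is proved in Appendix \ref{Dapp} and the corollaries in Appendix \ref{E}.

\section{Extensions}

\paragraph{Large Priors:} Our equilibria use no public randomization. The small prior is needed to deliver exact continuation payoffs just below $u^*$. If a uniform random variable is publicly drawn at the start of each period, this can be done at any reputation.

\begin{Corollary}\label{C3}
With public randomization, Proposition \ref{P1} and Theorem \ref{T1} still hold, and Theorems \ref{T2} and \ref{T3} hold for every $\pi_0\in(0,1)$.
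\end{Corollary}

The proof is in Appendix \ref{F}. Thus a patient firm can end up near its minmax payoff even if consumers begin almost sure that it is honest.

\paragraph{Other Games and Records:} We do not prove that $W$ is the exact limit outside the product choice game. The program ignores the opportunistic type's incentives, which may bind when there are more actions or payoff states. In those games Theorems \ref{T1} and \ref{T2} give the order of the threshold but not its constant. We also do not know whether the order $\gamma\rho$ is the best possible when lies are detected with noise.

\appendix

\section{Proofs of Proposition \ref{P1}, Theorem \ref{T1}, and Lemma \ref{L1}}\label{A}

Throughout the appendices, $\zeta=(1-\delta)/\delta$. Averaging \eqref{R} shows that every $k$-plan satisfies
\begin{equation}\label{gibbs}
F_q\cdot w\ge k\,d(F_q\|F_\mu)\ge0.
\end{equation}

\paragraph{Proof of Proposition \ref{P1}:} Fix an equilibrium. Let $V(h)$ be the highest continuation payoff available to the honest type after the signal history $h$. It does not depend on player 1's private past, because states are i.i.d.\ and player 2 does not observe that past. Let $\mathcal H$ be the set of signal histories that have positive probability under the honest type, and let $\pi(h)>0$ be the reputation at $h\in\mathcal H$. Define
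\[
I=\inf_{h\in\mathcal H}\{V(h)-k\zeta\log\pi(h)\},
\]
which is finite because $V$ is bounded and $\pi(h)\le1$.

Fix $h\in\mathcal H$. Let $\sigma$ be the honest type's rule conditional on $h$, let $\mu\in M$ be the distribution of $(m,a)$ conditional on $h$, and let $\beta$ be player 2's strategy at $h$, which responds to $\mu$. Put
\[
w(y)=\big[V(h,y)-I-k\zeta\log\pi(h)\big]/\zeta .
\]
The honest type optimizes at histories they reach with positive probability, which gives \eqref{IC}. If $F_q(y)>0$, then $(h,y)\in\mathcal H$ and $\pi(h,y)=\pi(h)F_q(y)/F_\mu(y)$, so the definition of $I$ gives \eqref{R}. We thus have a $k$-plan, and
\[
V(h)=(1-\delta)\big[U(\sigma,\beta)+F_q\cdot w\big]+\delta\big[I+k\zeta\log\pi(h)\big]\ge(1-\delta)W(k)+\delta I+k\zeta\log\pi(h).
\]
Taking the infimum over $h$ yields $I\ge(1-\delta)W(k)+\delta I$, so $I\ge W(k)$. The initial history gives the claim. \qed

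\paragraph{Proof of Theorem \ref{T1}:} Let $k=\Delta/D$ and take a $k$-plan with value below $u^*$. Then $F_q\cdot w<\Delta$, so $d(F_q\|F_\mu)<D$ by \eqref{gibbs}, and $\beta$ is trusting by \eqref{D}.

By \eqref{kappa} all the $F_m$ have the same support. On it, \eqref{R} bounds the negative part of $w$ by $w^-\le k(F_\mu/F_q-1)^+$. Pinsker's inequality gives
\[
F_q\cdot w^-\le\tfrac k2\|F_\mu-F_q\|\le k\sqrt{D/2},\qquad\text{so}\qquad F_q\cdot|w|=F_q\cdot w+2F_q\cdot w^-\le\Delta\big(1+\sqrt{2/D}\big).
\]
Condition \eqref{kappa} also implies $|F_m-F_{m'}|\le\kappa F_q$ pointwise. Hence $|(F_m-F_{m'})\cdot w|\le\tau$ for all $m,m'$. Comparing with a Stackelberg action in \eqref{IC}, every $m$ that $\sigma$ uses in state $(\theta,\omega)$ satisfies
\[
u_1(\theta,m,\beta(m))\ge u^*(\theta,\omega)-\tau .
\]
By \eqref{gibbs} the value is at least $u^*-\tau$, and so $W(k)\ge u^*-\tau$. If best replies are unique and $\tau<\Gamma$, the last display forces $U(\sigma,\beta)=u^*$. Then no plan has value below $u^*$, and $W(k)\ge u^*$. Now apply Proposition \ref{P1}. \qed

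\paragraph{Proof of Lemma \ref{L1}:} Choose $c_2\in(0,1]$ so that, for each $m$, all best replies to beliefs with probability above $1-c_2$ on $m$ lie in $\BR(m)$. If $\mu$ allows distrust, then $\sum_{a\ne m}\mu(m,a)\ge c_2\mu(m,m)$ for some $m$. Action $m$ has probability at least $\rho$, so $\sum_{m'\neq m}\mu(m',m)\ge\rho-\mu(m,m)$. The total probability $\ell$ of a lie therefore satisfies
\begin{equation}\label{lies}
\ell\ge c_2\mu(m,m)+(\rho-\mu(m,m))^+\ge c_2\rho .
\end{equation}
In case 1, $F_\mu$ puts mass at most $1-\ell$ on the support of $F_q$, so $d(F_q\|F_\mu)\ge-\log(1-\ell)\ge c_2\rho$. In case 2, write $F_\mu=(1-\ell)F'+\ell F''$ with $F'$ and $F''$ in the two convex hulls. Then $\|F_\mu-F_q\|\ge\ell\|F''-F'\|-\|F'-F_q\|\ge c_2\gamma\rho-\kappa$, and Pinsker's inequality applies. \qed

\section{Constructing Equilibria from Plans}\label{B}

In this appendix and the next, the Outside Option Condition holds, the record documents lies, $\rho>0$, and $p_*=\min_\theta\Pr(\theta,\omega=A)>0$. It follows that $u^*>\umin$. After deleting signals that never occur, $F_q$ has support $Z$ for every $q\in Q$. The definition of a plan involves only the values of $w$ on $Z$, and we set its value at each lie to be
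\begin{equation}\label{price}
w(m,a)=F_a\cdot w-\max_\theta\big[u_1(\theta,a,\beta(m))-u_1(\theta,a,\beta(a))\big].
\end{equation}
With this choice the lie $(m,a)$ is never better than announcing and playing $a$. It is equally good when $\theta$ attains the maximum.

A plan is \emph{implementable with weight} $t\in(0,1]$ if $\mu=tq+(1-t)\mu'$, where $\mu'$ is generated by a rule $\sigma'$ for the opportunistic type with two properties. It plays only actions that are maximizers in \eqref{IC}, and it tells a lie only when $\theta$ attains the corresponding maximum in \eqref{price}. An implementable plan is \emph{truthful} if $\mu$ has no lies.

A truthful $k$-plan can be \emph{scaled} to any $k'>k$ by replacing $\mu$ with $q+(k/k')(\mu-q)$. Concavity of the logarithm preserves \eqref{R}. The result is a truthful $k'$-plan with the same $w$, the same value, and weight at least $\max\{t,1-k/k'\}$.

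We will verify the following property in each application.
\begin{itemize}
\item[(E)] There are $t_0>0$ and $u_0\in(\umin,u^*)$ such that every $u\in[\umin,u_0]$ is the value of an implementable $0$-plan with weight $t_0$, with $w=0$ on $Z$, and with $w\le0$ at the lies it uses. The plan for $u=\umin$ has $\beta\equiv b_0$.
\end{itemize}

\begin{Lemma}\label{L2}
Suppose that (E) holds and some truthful plan has value below $u^*$. There is $\bar\pi>0$ with the following property. Let $v\in(\umin,u^*)$. Suppose that for every $k\geq0$ there is an implementable $k$-plan with value below $v$, and that for some $k=K>0$ it can be chosen truthful. Then for all $\delta$ close enough to $1$, all $\pi_0\le\bar\pi$, and all $V\in[v,u^*]$, there is a Nash equilibrium in which both types receive $V$.
\end{Lemma}

\begin{proof}
Play depends on the reputation $\pi$ and on a payoff $V$ that is promised to both types. We check that in every period player 2 best replies, and that both types optimize and receive $V$ given next period's promises. Since the promises are bounded, this yields an equilibrium with the promised payoffs. Throughout, $\delta$ is close to $1$.

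To \emph{run} an implementable plan with value $\phi$ and weight $t\ge\pi$, let player 2 use $\beta$ and the honest type use $\sigma$. The opportunistic type uses $\sigma'$ with probability $(1-t)/(1-\pi)$ and $\sigma$ otherwise. Player 2's forecast is then $\mu$, so $\beta$ is optimal. The next promise is
\begin{equation}\label{update}
V'(y)=V+\zeta\,\big(w(y)+V-\phi\big).
\end{equation}
By \eqref{IC} and \eqref{price}, both types optimize and receive $(1-\delta)\phi+\delta V+(1-\delta)(V-\phi)=V$. The next reputation is $0$ after a lie and $\pi F_q(z)/F_\mu(z)\le\pi/t$ after $z\in Z$.

In a \emph{Stackelberg period}, both types announce and play the same Stackelberg action and player 2 plays $b(m)$. The next promise is $V+\zeta(V-u^*)$ after a kept promise and $\umin$ after a lie. This is incentive compatible when $V\ge(\umin+u^*)/2$, and it leaves the reputation unchanged.

\emph{Step 1: after a lie.} At reputation $0$, every $V\in[\umin,u^*]$ can be delivered. Use a Stackelberg period if $V\ge(\umin+u^*)/2$, and otherwise run the plan in (E) with value $\umin$, for which $w\equiv0$. Promises stay in $[\umin,u^*]$. It follows that Stackelberg periods forever deliver $u^*$ at every reputation.

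\emph{Step 2: promises near $u^*$.} Fix a truthful $K^*$-plan $P^*$ with value $\phi^*<u^*$. Let $C^*$ bound $|w(y)+V-\phi^*|$ for this plan, over all $y$ and all $V\in[\umin,u^*]$. Fix an integer $J>C^*/(u^*-\umin)$. Write $n=-\log\pi$ and put $n_1=J\log(1/t_0)+\log2$. We claim that every $V\in[u^*-C^*\zeta,u^*]$ can be delivered when $n\ge n_1$.

Play $j\ge0$ Stackelberg periods, then run the plan in (E) with value $u$ for $J$ periods, and then play Stackelberg periods forever. The choice of $n_1$ keeps $\pi\le t_0$ whenever the plan is run. The lies it uses lead to promises in $[\umin,u^*]$, and we follow any other lie by $\umin$. The payoff is
\[
u^*-\delta^j(1-\delta^J)(u^*-u).
\]
As $u$ ranges over $[\umin,u_0]$, the intervals obtained for consecutive $j$ overlap. So the shortfall from $u^*$ takes every value in $(0,(1-\delta^J)(u^*-\umin)]$, which contains $(0,C^*\zeta]$.

\emph{Step 3: lower promises.} Adding a small positive constant to $w$ makes an implementable $k$-plan a $k'$-plan for all $k'$ near $k$. By compactness, finitely many implementable plans with values below $v$ serve all $k\in[0,K]$. For $k>K$, scale the truthful $K$-plan. Call the resulting $k$-plan $P_k$. Only finitely many functions $w$ occur. Choose $v^*\in(\max\{v,\phi^*\},u^*)$. Then choose $\eta>0$ so that every $P_k$ has value at most $v-2\eta$, $v-\eta>\umin$, and $v^*-\phi^*\ge\eta$. Define
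\[
N(V)=n_1+e^{(v-V)/\sqrt\zeta},\qquad k(V)=e^{(V-v)/\sqrt\zeta}/\sqrt\zeta,
\]
\[
\mathcal R=\{(n,V):\ v-\eta\le V\le u^*-C^*\zeta,\ \ n\ge N(V)\}.
\]
At $(n,V)\in\mathcal R$, run $P_{k(V)}$ if $V<v^*$. If $V\ge v^*$, then $k(V)>K^*$, and we run $P^*$ scaled to $k(V)$. In both cases $V-\phi\ge\eta$.

The plan can be run. Let $\bar K=2\max\{K,K^*\}$. If $k(V)>\bar K$, its weight is at least $1/2\ge e^{-n_1}\ge\pi$. If $k(V)\le\bar K$, then $n\ge1/(\bar K\sqrt\zeta)$, so $\pi$ is smaller than all the weights.

Next we check the new promise. It differs from $V$ by $O(\zeta)$, and by at most $C^*\zeta$ when $V\ge v^*$. So it lies in $[\umin,u^*]$, and Step 1 applies after a lie. After $z\in Z$ we also have $V'\ge v-\eta$. This is clear if $V\ge v-\eta/2$. Otherwise $k(V)$ is uniformly close to zero, so \eqref{R} gives $w(z)\ge-\eta$ and hence $V'\ge V$.

Finally we check the new reputation. With $k=k(V)$ and $\tilde w=w(z)+V-\phi\ge w(z)+\eta$,
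\[
N(V')-N(V)=\frac{e^{-\sqrt\zeta\,\tilde w}-1}{k\sqrt\zeta}=\frac{-\tilde w+O(\sqrt\zeta)}{k}\le-\frac{w(z)}k\le\log\frac{F_\mu(z)}{F_q(z)}=n'-n .
\]
The error term is uniform because $\tilde w$ is bounded. So $n'\ge N(V')$, and $(n',V')$ is in $\mathcal R$ or is covered by Step 2.

Since $N(V)\le n_1+1$ for $V\ge v$, we may take $\bar\pi=e^{-n_1-1}$, which does not depend on $v$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{C}

We first construct truthful plans with low value. The truncation $\lambda$ in the next lemma is needed only in Appendix \ref{F}. Let $e_a$ be the point mass at $(a,a)$. For a nonnegative vector $x=(x_a)_{a\ne a_0}$, write $|x|=\sum x_a$.

\begin{Lemma}\label{L3}
Let $\chi>0$, $k>8\Delta/(p_*\chi^2)$, and $\lambda\in(0,\infty]$. There are an honest rule $\sigma$ that plays $a_0$ whenever it is feasible, and $x\ge0$ with $|x|\le4\Delta/(k\chi^2)$, such that for
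\[
\mu=q+\sum_{a\neq a_0}x_a(e_a-e_{a_0}),\qquad \beta(m)=b(m),\qquad w=-k\max\Big\{\log\frac{F_\mu}{F_q},-\lambda\Big\}\ \text{ on }Z,
\]
condition \eqref{IC} holds and each $a$ with $x_a>0$ is tied with $a_0$ in some state $(\theta,A)$. If $\lambda=\infty$, this is a truthful $k$-plan with value at most $U(\sigma,\beta)+\Delta|x|$.
\end{Lemma}

\begin{proof}
Let $\psi(r)=\max\{\log r,-\lambda\}$, let $\Psi$ be an antiderivative of $\psi$, and let $g_a=\max_\theta[u_1(\theta,a,b(a))-u_1(\theta,a_0,b_0)]\le\Delta$. Consider rules $\sigma$ that play $a_0$ whenever it is feasible, and $x\ge0$ with $|x|\le p_*/2$. On this compact set $F_q$ and $F_\mu$ are positive on $Z$. The function
\[
\Phi(x,\sigma)=k\sum_{z}F_q(z)\,\Psi\big(F_\mu(z)/F_q(z)\big)-\sum_a g_ax_a
\]
is continuous, and it is convex in $x$ with $\partial\Phi/\partial x_a=-(F_a-F_{a_0})\cdot w-g_a$. By Kakutani's theorem there is a pair $(x,\sigma)$ such that $x$ minimizes $\Phi(\cdot,\sigma)$ and $\sigma$ satisfies \eqref{IC} in the states where $a_0$ is infeasible.

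Shrinking $x$ toward zero cannot lower $\Phi$, so
\begin{equation}\label{foc}
k\sum_z\big(F_\mu(z)-F_q(z)\big)\,\psi\big(F_\mu(z)/F_q(z)\big)\le\sum_ag_ax_a\le\Delta|x| .
\end{equation}
Every term on the left is nonnegative. Keep those with $F_\mu>F_q$, and use $\log r\ge1-1/r$ and the Cauchy--Schwarz inequality. The left side is then at least $k\|F_\mu-F_q\|^2/4\ge k\chi^2|x|^2/4$. Thus $|x|\le4\Delta/(k\chi^2)<p_*/2$, and the constraint on $|x|$ is slack. It follows that $g_a+(F_a-F_{a_0})\cdot w\le0$ for all $a\ne a_0$, with equality when $x_a>0$. This gives \eqref{IC} in the remaining states, and it gives the ties.

Let $\sigma'$ agree with $\sigma$ except that, for each $a$, it moves total probability $2x_a$ from $a_0$ to $a$ in a state where they are tied. This is possible because $2|x|\le p_*$, and it makes $\mu=(q+\mu')/2$. If $\lambda=\infty$, then \eqref{R} holds with equality, and $F_q\cdot w=k\,d(F_q\|F_\mu)$ is at most the left side of \eqref{foc}.
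\end{proof}

Since $\chi\le2$, the hypothesis of the theorem gives $\bar\rho\le4c^2$. Choose $\Lambda$ so that, for every $m\ne a_0$, $b_0$ is a best reply to odds $\Lambda:1$ on $a_0$ against $m$. Take $c$ small enough that $p_*\ge\frac12\min_\theta\Pr(\theta)$ and $2\Lambda\bar\rho\le p_*$.

\paragraph{Plans with Distrust:} Let $\beta\equiv b_0$ and let $\sigma$ be a myopic best reply. It plays $a_0$ whenever possible, so $\sum_{m\ne a_0}q(m)\le\bar\rho$. Obtain $\mu$ from $q$ by moving mass $\Lambda q(m)$ from $(a_0,a_0)$ to $(m,a_0)$, for each $m\ne a_0$. Then $\beta$ responds to $\mu$, and $F_\mu\ge(1-\Lambda\bar\rho/p_*)F_q$ on $Z$. The constant $w=2k\Lambda\bar\rho/p_*$ therefore satisfies \eqref{R}. This $k$-plan has value
\begin{equation}\label{distrust}
\umin+2k\Lambda\bar\rho/p_*.
\end{equation}
It is implementable with weight $1/2$. Indeed, $\sigma'$ must lie with total probability at most $2\Lambda\bar\rho\le p_*$, so each lie can be placed in a state $(\theta,A)$ that attains the maximum in \eqref{price}.

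\paragraph{Property (E):} By parts (i) and (iii) of the condition, some $m^*$ has $b(m^*)\ne b_0$. Let $\Lambda^*\in(0,\Lambda]$ be the smallest odds on $a_0$ against $m^*$ at which $b_0$ is a best reply. Some $b'\ne b_0$ is also a best reply at these odds. Repeat the previous construction with $k=0$, with $\Lambda^*$ in place of $\Lambda$ for $m^*$, with $\beta(m^*)=(1-\alpha)b_0+\alpha b'$, and with $\sigma$ a myopic best reply to this $\beta$. For small $\alpha$, $a_0$ remains the unique best action whenever it is feasible. By part (ii), $w\le0$ at the lies used. The value is continuous in $\alpha$ and equals $\umin$ at $\alpha=0$. It is strictly increasing, by (ii) and $\Pr(\omega=\{m^*\})>0$. So (E) holds.

\paragraph{Conclusion:} Let $K=1/(\chi\sqrt{\bar\rho})$, which satisfies the hypothesis of Lemma \ref{L3} when $c$ is small. The rule in that lemma has $U(\sigma,\beta)\le\umin+\Delta\bar\rho$. By scaling, for every $k\ge K$ there is a truthful $k$-plan with value at most $\umin+\Delta\bar\rho+4\Delta^2\sqrt{\bar\rho}/\chi$. For $k\le K$, the value \eqref{distrust} is at most $\umin+2\Lambda\sqrt{\bar\rho}/(p_*\chi)$. As $\bar\rho\le2\sqrt{\bar\rho}/\chi$, all these values are below $v=\umin+C\sqrt{\bar\rho}/\chi$ for a suitable $C$. Parts (ii) and (iii) bound $u^*-\umin$ below by a constant multiple of $p_*$, so $v<u^*$ when $c$ is small. Lemma \ref{L2} now applies.

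Under perfect monitoring $\chi=2$, and we take $K=4\Delta/p_*$ instead. If $x_a>0$, the tie between $a$ and $a_0$ reads
\[
K\log\frac{q(a)+x_a}{q(a)}-K\log\frac{q(a_0)-|x|}{q(a_0)}=g_a,
\]
so $x_a\le q(a)e^{\Delta/K}\le2q(a)$. Hence $|x|\le2\bar\rho$, and both families of plans have values $\umin+O(\bar\rho)$. \qed

\section{Proof of Theorem \ref{T3}}\label{Dapp}

The game satisfies the Outside Option Condition with $(a_0,b_0)=(L,N)$. Identify $q$ with the probability of $H$, so that $Q=[\rho,1-\rho]$. Write $\mu_{ma}$ for $\mu(m,a)$ and $\beta_m$ for the probability of $T$ after $m$. Then $U(q,\beta)=q(2\beta_H-1)+2(1-q)\beta_L$, and the gain from choosing $H$ over $L$ is
\[
G=2\beta_H-1-2\beta_L+(F_H-F_L)\cdot w .
\]
Condition \eqref{IC} requires $q=\rho$ if $G<0$ and $q=1-\rho$ if $G>0$. Call a plan \emph{balanced} if $G=0$.

An announcement can be distrusted only if it is false at least half of the time. So if $\beta$ is not trusting, \eqref{lies} holds with $c_2=1$, and
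\begin{equation}\label{D0}
\ell\ge\rho,\qquad d(F_r\|F_\mu)\ge D_0:=-\log(1-\rho)\quad\text{for all }r\in Q.
\end{equation}
Define the \emph{basic plan} by $q=\rho$, $\beta\equiv N$, $w=kD_0$, and $\mu=(1-\rho)q+\rho\mu'$, where $\mu'$ takes the same actions as $q$ and always lies. Here $\mu_{HH}=\mu_{HL}$ and $\mu_{LL}>\mu_{LH}$, so this is an implementable $k$-plan. Its value is $kD_0-\rho$.

\begin{Lemma}\label{L4}
If a $k$-plan has value $\phi<u^*$, then either $\phi\ge kD_0-\rho$ or some balanced $k$-plan has value at most $\phi$.
\end{Lemma}

\begin{proof}
Suppose $G<0$, so that $q=\rho$. If $\beta$ is not trusting, \eqref{gibbs} and \eqref{D0} give $\phi\ge kD_0-\rho$. If it is trusting, move $(\mu,w)$ linearly toward $(q,0)$. Along the way $\beta$ still responds, \eqref{R} holds by convexity, and the value does not rise. At the endpoint $G=1$, so we meet a balanced plan.

Suppose $G>0$, so that $q=1-\rho$. Since $\phi<u^*$, $\beta$ is not trusting. For $r\in Q$ put $w_r=k\log(F_r/F_\mu)$ and $f(r)=U(r,\beta)+k\,d(F_r\|F_\mu)$. Then $\phi\ge f(1-\rho)$, and $f'(r)$ is the gain $G$ computed with $w_r$. Let $r$ minimize $f$ on $Q$. If $r=\rho$, then $\phi\ge f(\rho)\ge kD_0-\rho$. If $r$ is interior, then $(r,\mu,\beta,w_r)$ is balanced with value $f(r)\le\phi$. If $r=1-\rho$, then $f'(r)\le0$, and lowering $w$ linearly toward $w_r$ produces a balanced plan.
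\end{proof}

Every balanced plan can be approximated in value by implementable ones. Let $\nu$ be uniform on the four pairs $(m,a)$, and note that every $\beta$ responds to $\nu$. Replace $\mu$ by $(1-\alpha)\mu+\alpha\nu$, and add $-k\log(1-\alpha)$ to $w$. This gives a balanced $k$-plan in which $\mu$ has full support and an action marginal in the interior of $Q$. Hence $\mu=tq+(1-t)\mu'$ with $\mu'\in M$ for small $t>0$. Since $G=0$ and there is only one $\theta$, any rule that generates $\mu'$ has the two required properties. With Lemma \ref{L4}, this shows that for every $v\in(W,u^*)$ and every $k$ there is an implementable $k$-plan with value below $v$.

Property (E) holds with $q=\rho$, $\mu_{HH}=\mu_{HL}=\rho$, $\mu_{LL}=1-2\rho$, $\beta_L=0$, and $\beta_H\in[0,1/2]$. The weight is $(1-2\rho)/(1-\rho)$, the lie used has $w=-2\beta_H$, and the values fill $[-\rho,0]$.

The trusting plan with $\mu=q=1-\rho$ and $w=0$ shows that $W\le u^*$. If $W=u^*$, the theorem follows from Proposition \ref{P1} and Step 1 of Lemma \ref{L2}, which uses only (E). Suppose $W<u^*$. For large $k$, \eqref{D0} implies that every $k$-plan with value below $u^*$ is trusting, and such a plan has value at least $U=q\ge\rho$. So $W\ge\rho$. Moreover $F_H\ne F_L$, since otherwise trusting plans would have $G=1$ and value at least $u^*$. Lemma \ref{L3} then gives truthful $k$-plans whose values tend to $\rho$ as $k\to\infty$. Thus Lemma \ref{L2} applies to every $v\in(W,u^*)$, with a single $\bar\pi$, and $\limsup_{\delta\to1}\underline V(\delta,\pi_0)\le W$. Proposition \ref{P1} gives the reverse inequality. \qed

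\section{Proofs of Corollaries \ref{C1} and \ref{C2}}\label{E}

\paragraph{Proof of Corollary \ref{C1}:} Let $S=1+(R-1)/\rho\in(3/2,2)$ and $k=1/\log S$. Since $R(R-\rho)=1$,
\[
R=1-\rho+\rho S,\qquad 1/R=1-2\rho+\rho S .
\]
We must show that $W=k\log R$.

For the upper bound, consider two plans, each with equality in \eqref{R}. The first is truthful, with $q=\rho$, $\mu_{HH}=\rho S/R$, and $\mu_{LL}=(1-\rho)/R$. The second has $\beta\equiv N$, $q=\rho SR=1-(1-2\rho)R$, $\mu_{HH}=\mu_{HL}=\rho$, and $\mu_{LL}=1-2\rho$. For $\rho\le1/4$, both have $q\in Q$ and $\mu\in M$. Both have $w(L)=k\log R$, while $w(H)=k\log R-1$ in the first and $w(H)=k\log R+1$ in the second. So both are balanced, with value $k\log R$. The first scales to every $k'\ge k$. The second has $w\ge0$ and so is a $k'$-plan for every $k'\le k$. Hence $W\le k\log R$.

For the lower bound we apply Lemma \ref{L4}. We have $k\log R\le\rho/\log\frac32<u^*$. Also $(1-\rho)S^\rho\le(1-\rho)(1+\rho(S-1))\le1/R$, which says that $kD_0-\rho\ge k\log R$. It remains to consider a balanced $k$-plan, with value $\phi=2\beta_H-1+w(H)=2\beta_L+w(L)$. By \eqref{R},
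\[
e^{\phi/k}\mu_{HH}\ge qS^{2\beta_H-1},\qquad e^{\phi/k}\mu_{LL}\ge1-q .
\]
If $\beta_H=1$, adding these gives $e^{\phi/k}\ge qS+1-q\ge R$. If $\beta_H<1$, then $\mu_{HH}+\mu_{LL}\le1-\rho$ by \eqref{D0}, and $2\mu_{HH}+\mu_{LL}\le1$ because $\mu_{HL}\ge\mu_{HH}$. Combining these with weights $2-S$ and $S-1$ yields $S\mu_{HH}+\mu_{LL}\le1/R$. The display gives $e^{\phi/k}(S\mu_{HH}+\mu_{LL})\ge1$, so again $e^{\phi/k}\ge R$. \qed

\paragraph{Proof of Corollary \ref{C2}:} Put $\xi=4x$. If $4k\varepsilon^2\to X\in(0,\infty)$, then $kD_0\to X/\xi$. Taylor expansion gives, uniformly in $q,r\in[0,1]$,
\begin{equation}\label{taylor}
k\,d(F_q\|F_r)\to\tfrac12X(q-r)^2,\qquad k(F_H-F_L)\cdot\log(F_q/F_r)\to X(q-r).
\end{equation}
Define $g_1(X)=X/\xi-\frac12\min\{X,1/X\}$. Define $g_2(X)=1/(2X)$ for $X>1$ and $g_2(X)=\infty$ for $X\le1$. We show that $W\to\sup_{X>0}\min\{1,g_1(X),g_2(X)\}$. For $\xi\le1$ the supremum is approached as $X\uparrow1$ and equals $\min\{1,1/\xi-1/2\}$. For $\xi>1$ it is attained at $X=\sqrt\xi$, where $g_1=g_2=1/(2\sqrt\xi)$. This is the formula in the corollary.

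\emph{Lower bound.} Fix $X\ne1$ and let $k=X/(4\varepsilon^2)$. Take a sequence of balanced $k$-plans with values below $u^*$. On $Z$, write $F_\mu=(1-\ell)F_r$ with $r=\mu_{HH}/(1-\ell)$, and $w=k\log(F_q/F_\mu)+\hat w$ with $\hat w\ge0$. The value is
\[
U(q,\beta)+k\,d(F_q\|F_r)-k\log(1-\ell)+F_q\cdot\hat w .
\]
Hence $k\ell\le2$ and $F_q\cdot\hat w\le2$, so $\ell\to0$ and $(F_H-F_L)\cdot\hat w=O(\varepsilon)$. Pass to a subsequence along which $q$, $r$, $\beta$, and the value converge and one of the three cases below holds throughout. By \eqref{taylor}, the limits satisfy $2\beta_H-1-2\beta_L+X(q-r)=0$.
\begin{itemize}
\item If $\beta$ is trusting, then $r-q=1/X$. This requires $X>1$, and the limit value is at least $g_2(X)$.
\item If $\beta_H<1$, then $\mu_{HH}\le\ell$, so $r=0$ and $\beta_L=0$ in the limit. Thus $Xq=1-2\beta_H\le1$ and $U=-Xq^2$. Since $\ell\ge\rho$, the limit value is at least $X/\xi-Xq^2/2\ge g_1(X)$.
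\item If $\beta_L>0$, then $\mu_{LL}\le\ell$, so $r=1$ and $\beta_H=1$ in the limit. Thus $X(1-q)=1-2\beta_L\le1$ and $U=1-X(1-q)^2$. The limit value is at least $1+g_1(X)$.
\end{itemize}
Since $kD_0-\rho\to X/\xi\ge g_1(X)$, Lemma \ref{L4} gives $\liminf W\ge\min\{1,g_1(X),g_2(X)\}$. If $x<1/6$, we can choose $X<1$ with $g_1(X)>1$. Then eventually no $k$-plan has value below $u^*$, and $W=u^*$.

\emph{Upper bound.} Choose $k$ along the sequence with $W-W(k)\to0$, and pass to a subsequence with $4k\varepsilon^2\to X\in[0,\infty]$. We always have $W(k)\le1$. If $X=0$, the value of the basic plan tends to $0$.

If $0<X<\infty$, take $\mu$ from the basic plan, so that $r=\ell=\rho$ and every $\beta$ with $\beta_L=0$ responds. Fix $q\in(0,\min\{1,1/X\})$ and set $\hat w=0$. By \eqref{taylor}, eventually some $\beta_H\in(0,1)$ balances the plan, and its value tends to $X/\xi-Xq^2/2$. Letting $q$ increase gives $\limsup W(k)\le g_1(X)$.

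If $1<X<\infty$, take also a trusting plan with no lies, $q=\rho$, and $\hat w=0$. As $r$ goes from $\rho$ to $1-\rho$, $G$ goes from $1$ to $1-X+o(1)<0$. So some $r$ balances the plan, and its value tends to $g_2(X)$. If $X=\infty$, scaling these plans from arbitrarily large finite $X$ gives $\limsup W(k)\le0$. \qed

\section{Proof of Corollary \ref{C3}}\label{F}

In the proof of Proposition \ref{P1}, include the draws in the history, let $I$ be an essential infimum, and let $V(h,y)$ be the expectation over the next draw. Nothing else changes, so the lower bounds hold.

For the converses, we show that the conclusion of Step 2 of Lemma \ref{L2} holds for an arbitrary $n_1>0$. Step 3 then goes through with $\bar K=\max\{K,K^*\}/(1-e^{-n_1})$. Taking $n_1<-\log\pi_0$, any fixed $V\in(v,u^*)$ satisfies $N(V)\le-\log\pi_0$ for $\delta$ near $1$. This suffices, because the plans $P_k$ also serve for a slightly smaller $v$.

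Write $l=\log((1-\pi)/\pi)$, and let $l_1$ correspond to $n_1$. By Lemma \ref{L2}, there is $\bar l$ such that all promises in $[v,u^*]$ can be delivered when $l\ge\bar l$. Fix a large $k\ge C^*$, and put
\[
\lambda(l)=(l-l_1+1)^+,\qquad \widehat V(l)=u^*-\zeta k\lambda(l).
\]
It is enough to deliver all promises in $[\widehat V(l),u^*]$ at each $l<\bar l$, since $\widehat V(l)\le u^*-C^*\zeta$ for $l\ge l_1$.

If $\lambda(l)=0$, play Stackelberg periods forever. Otherwise apply Lemma \ref{L3} with $\lambda=\lambda(l)$. Let the honest type use $\sigma$, let the opportunistic type generate $\mu$ by breaking ties, and let player 2 trust every announcement. Follow lies by $\umin$. After $z\in Z$ the new log odds are $l'=l+\log(F_\mu(z)/F_q(z))$, and we promise
\[
\widehat V(l')=\widehat V(l)+\zeta w(z).
\]
The increments of $l$ are bounded, so this promise is $u^*-O(\zeta)$. In particular it is at least $v$, as needed when $l'\ge\bar l$. Both types optimize and receive
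\[
(1-\delta)\big[U(\sigma,\beta)+F_q\cdot w\big]+\delta\widehat V(l).
\]
Uniformly in $\lambda$, we have $F_q\cdot w\le k\,d(F_q\|F_\mu)=O(k|x|^2)=O(1/k)$. Moreover $U(\sigma,\beta)$ is bounded away from $u^*$ from below: it is at most $\umin+\Delta\bar\rho<u^*$ in Theorem \ref{T2}, and it equals $\rho<u^*$ in Theorem \ref{T3}. For $k$ large and then $\delta$ near $1$, the payoff is therefore at most $\widehat V(l)$. A public lottery between this play and Stackelberg periods forever delivers every promise in $[\widehat V(l),u^*]$. \qed

\begin{thebibliography}{99}
\bibitem{AMP} Abreu, D., P. Milgrom, and D. Pearce (1991). Information and timing in repeated partnerships. \emph{Econometrica} 59.
\bibitem{APS} Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58.
\bibitem{EV} Ely, J. and J. V\"alim\"aki (2003). Bad reputation. \emph{Quarterly Journal of Economics} 118.
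\bibitem{FGP20} Fudenberg, D., Y. Gao, and H. Pei (2020). A reputation for honesty. arXiv:2011.07159.
\bibitem{FGP22} Fudenberg, D., Y. Gao, and H. Pei (2022). A reputation for honesty. \emph{Journal of Economic Theory} 204, 105508.
\bibitem{FL89} Fudenberg, D. and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. \emph{Econometrica} 57.
\bibitem{FL92} Fudenberg, D. and D. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. \emph{Review of Economic Studies} 59.
\bibitem{FL94} Fudenberg, D. and D. Levine (1994). Efficiency and observability with long-run and short-run players. \emph{Journal of Economic Theory} 62.
\bibitem{FLM} Fudenberg, D., D. Levine, and E. Maskin (1994). The folk theorem with imperfect public information. \emph{Econometrica} 62.
\bibitem{G} Gossner, O. (2011). Simple bounds on the value of a reputation. \emph{Econometrica} 79.
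\bibitem{LW} Luo, D. and A. Wolitzky (2024). Marginal reputation. arXiv:2411.15317.
\bibitem{MPS} Mathevet, L., D. Pearce, and E. Stacchetti (2022). Reputation for a degree of honesty. Working paper.
\bibitem{M} Morris, S. (2001). Political correctness. \emph{Journal of Political Economy} 109.
\bibitem{P} Pei, H. (2020). Trust and betrayals: Reputational payoffs and behaviors without commitment. arXiv:2006.08071.
\bibitem{SW} Sugaya, T. and A. Wolitzky (2023). Monitoring versus discounting in repeated games. \emph{Econometrica} 91.
\end{thebibliography}

\end{document}
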